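\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11M41, 30E10, 30K10}
\title[Universal Helson zeta functions]{A short construction of universal Helson zeta functions with prescribed zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Helson zeta function is a Dirichlet series with completely multiplicative unimodular coefficients. Seip proved that such a function can be universal in the sense of Voronin and yet have prescribed zeros and poles in a strip $1/2<\Real s\le\alpha<59/80$, subject to two density conditions. We give a short proof that uses only Runge's theorem, Lagrange interpolation, and the prime number theorem with its classical remainder term. The proof works in the whole strip $1/2<\Real s<1$, and it only requires that $o(T)$ of the prescribed points lie up to height $T$ in each half-plane $\Real s>\sigma>1/2$.
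\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is about Euler products that share the universality of the Riemann zeta function but violate the Riemann hypothesis in a prescribed way. To each completely multiplicative function $\chi$ with $|\chi(n)|=1$ corresponds the Helson zeta function
\[ \zeta_\chi(s):=\sum_{n=1}^\infty \chi(n)n^{-s}=\prod_p\frac{1}{1-\chi(p)p^{-s}},\qquad s=\sigma+it,\quad \sigma>1. \]
We keep the same symbol for its meromorphic continuation, and we write $\C_\alpha$ for the half-plane $\sigma>\alpha$. Helson \cite{H} showed that for almost every $\chi$, this function is analytic and zero-free in $\C_{1/2}$.

Let $\Omega$ be the strip $1/2<\sigma<1$, and let $H^*(\Omega)$ consist of the zero-free analytic functions on $\Omega$. A meromorphic function $F$ on $\Omega$ is \emph{universal for $H^*(\Omega)$} if the set
\[ \Big\{\tau>0:\ \max_{s\in K}|F(s+i\tau)-f(s)|<\varepsilon\Big\} \]
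has positive lower density for all $f$ in $H^*(\Omega)$, all compact $K\subset\Omega$, and all $\varepsilon>0$. It is \emph{strongly recurrent} (for vertical translations) if the set
\begin{equation}\label{eq:rec}
\Big\{\tau>0:\ \max_{s\in K}\frac{|F(s+i\tau)-F(s)|}{(1+|F(s+i\tau)|)(1+|F(s)|)}<\varepsilon\Big\}
\end{equation}
has positive upper density for all such $K$ and $\varepsilon$. Densities refer to Lebesgue measure on $(0,T]$ as $T\to\infty$. The universality of $\zeta(s)$ was discovered by Voronin \cite{V}, and Bagchi \cite{Ba} showed that its strong recurrence is equivalent to the Riemann hypothesis.

A \emph{signed multiset} is a set $\Z$ whose points $\rho$ carry nonzero integer multiplicities $m_\Z(\rho)$, positive for zeros and negative for poles. It is \emph{locally finite} in $\C_{1/2}$ if it meets every compact subset of $\C_{1/2}$ in a finite set. We put
\[ N_\Z(\sigma,T):=\sum_{\rho=\beta+i\gamma\in\Z:\ \beta>\sigma,\ |\gamma|\le T}|m_\Z(\rho)|. \]
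The main theorem of Seip's paper \cite[Thm.~1.1]{S} is the following.\footnote{The assumption that $\Z$ is nonempty is tacit in \cite{S}. If $\Z$ is empty, then (i) and (ii) imply strong recurrence, as we see by taking $f=\zeta_\chi$.}

\begin{theoremA}
Fix $1/2<\alpha<59/80$. Suppose that the nonempty signed multiset $\Z$ is locally finite in $\C_{1/2}$, lies in $1/2<\Real s\le\alpha$, and satisfies
\begin{equation}\label{eq:seip}
N_\Z(\sigma,T+1)-N_\Z(\sigma,T)=O(T^\varepsilon),\qquad N_\Z(\sigma,T)=O\big(T^{\frac{\alpha-\sigma}{\alpha+\sigma-1}}\big)
\end{equation}
for all $\sigma>1/2$ and $\varepsilon>0$. Then some Helson zeta function continues meromorphically to $\C_{1/2}$ and
\begin{itemize}
\item[(i)] has $\Z$ as its signed multiset of zeros and poles in $\C_{1/2}$;
\item[(ii)] is universal for $H^*(\Omega)$;
\item[(iii)] is not strongly recurrent.
\end{itemize}
\end{theoremA}

Seip first extends the Voronin--Bagchi theorem to a criterion for universality in terms of mean squares of $\log\zeta_\chi$. He then defines $\chi$ on a thin set of primes by means of the Baker--Harman--Pintz theorem \cite{BHP}, chooses it at random on the other primes, and verifies the criterion by a series of mean square estimates. These estimates are the source of the number $59/80$ and of the conditions \eqref{eq:seip}.

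Later work has dealt with conclusion (i). Bochkov and Romanov \cite{BR} prescribed zeros and poles in $21/40<\sigma<1$ with no density condition, and Bochkov \cite{Bo} did so with $\chi$ taking only three values. Andersson \cite{A} reached the whole half-plane $\sigma<1$. All three papers use primes in intervals $[x,x+x^\theta]$ with $\theta<1$, and none of them proves universality. Andersson does announce, for a future paper, universality results under weaker conditions than Seip's and without bounded mean squares. We are not aware that these have appeared.

\subsection{Statement of main results}
We will prove Theorem~A in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\Z$ be a nonempty signed multiset in $\Omega$ that is locally finite in $\C_{1/2}$ and satisfies the Bohr--Landau condition
\begin{equation}\label{eq:BL}
N_\Z(\sigma,T)=o(T)\quad\text{for every }\sigma>1/2.
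\end{equation}
Then some Helson zeta function continues meromorphically to $\C_{1/2}$ and has properties {\rm (i)}, {\rm (ii)}, and {\rm (iii)}.
\end{theorem}

This contains Theorem~A, because $\alpha-\sigma<\alpha+\sigma-1$ when $\sigma>1/2$. It also gives \cite[Thm.~1.2]{S} without the Cram\'er-type conjecture on prime gaps assumed there. It does not cover \cite[Thm.~1.3]{S}, in which a pole is placed at $s=1$.

We will not deduce universality from a general criterion. Instead we write the required approximations into $\zeta_\chi$ while we construct it, by the same operation that inserts the zeros and poles. All rectangles below are compact, with sides parallel to the axes. We exhaust $\C_{1/2}$ by the rectangles
\[ R_k:=\big\{\sigma+it:\ 1/2+2^{-k}\le\sigma\le 2^k,\ |t|\le 2^k\big\},\qquad k\ge1. \]

\begin{theorem}\label{thm:approx}
Let $\Z$ be any signed multiset in $\Omega$ that is locally finite in $\C_{1/2}$. For each $k\ge1$, let
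\[ L_k\subset(\Omega\cap R_{k+1})\setminus(R_k\cup\Z) \]
be a finite, possibly empty, union of pairwise disjoint rectangles, and let $f_k$ be analytic and zero-free near $L_k$. Then some Helson zeta function $\zeta_\chi$ continues meromorphically to $\C_{1/2}$, has property {\rm (i)}, and satisfies
\[ \big|\log(\zeta_\chi/f_k)\big|\le 2^{2-k}\quad\text{on }L_k \]
for every $k$, with a suitable branch of the logarithm on each rectangle.
\end{theorem}

\subsection{Outline of the paper}
In Section~\ref{sec:prelim}, we show how to multiply a Helson zeta function by $e^g$, up to a small zero-free correction, whenever $g$ is small in a half-plane $\sigma\ge b$ with $b<1$. Runge's theorem leaves us free to choose the behaviour of $g$ to the left of this half-plane, and an iteration yields Theorem~\ref{thm:approx} in Section~\ref{sec:approx}. Theorem~\ref{thm:main} then follows in Section~\ref{sec:main} by counting rectangles.

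Several of the devices come from earlier work. Replacing a Mellin transform by a sum over primes is Seip's idea, and Bochkov and Romanov applied it to arbitrary functions of size $O(|s|^{-2})$. Greedy choices of $\chi(p)$ appear in \cite{S,Bo}. Our treatment of (i) is closest to that of Andersson \cite{A}, who uses Arakelyan's theorem, matches a growing number of moments with coefficients in the unit disc, and rounds these to the circle. He also points to a sketch by Nazarov as a way of needing less about primes in short intervals. Building universal functions by approximation on disjoint translates goes back to Birkhoff \cite{Bi} and, with positive lower density, to Bayart and Grivaux \cite{BG}. What we add is a form of the construction (Lemma~\ref{lem:pert}) in which the correction is small on a given compact set. This is what allows Birkhoff's method to be run within the class of Helson zeta functions.

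No result from these papers is used. Beyond elementary analysis, the proofs of Theorems~\ref{thm:main} and~\ref{thm:approx} rely on two classical facts. One is the prime number theorem in the form
\begin{equation}\label{eq:pnt}
\pi(x)=\int_2^x\frac{dy}{\log y}+O\Big(\frac{x}{(\log x)^3}\Big);
\end{equation}
see \cite[Thm.~6.9]{MV}. The other is Runge's theorem \cite[Thm.~13.7]{R}: a function analytic near a compact subset of $\C$ with connected complement is a uniform limit of polynomials on that set.

\section{Preliminaries on perturbation of Euler products}\label{sec:prelim}

\subsection{Rounding to the unit circle}
To have room for perturbations, we work with complex sequences $a=(a_p)$, indexed by the primes, with $\|a\|:=\sup_p|a_p|<1$. Each such sequence determines a completely multiplicative unimodular function $\chi_a$ through the recursion
\[ z_p:=a_p+\sum_{p'<p}\big(a_{p'}-\chi_a(p')\big),\qquad \chi_a(p):=z_p/|z_p|, \]
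with $\chi_a(p):=1$ if $z_p=0$. Note that $\chi_a(p)$ depends only on the $a_{p'}$ with $p'\le p$. We write $F_a:=\zeta_{\chi_a}$.

\begin{lemma}\label{lem:round}
There is an analytic function $W_a$ in $\C_{1/2}$ such that
\[ F_a(s)=\exp\Big(\sum_p a_pp^{-s}+W_a(s)\Big),\qquad \sigma>1. \]
Given $\varepsilon>0$ and a compact set $K\subset\C_{1/2}$, there is an $N$ such that $|W_a-W_{a'}|\le\varepsilon$ on $K$ whenever $a_p=a'_p$ for all $p\le N$.
\end{lemma}

\begin{proof}
All partial sums of $\sum_p(a_p-\chi_a(p))$ have modulus at most $1$. Indeed, if this is true of the sum over $p'<p$, then $|z_p|\le2$, and the next partial sum has modulus $|z_p-\chi_a(p)|=\big||z_p|-1\big|\le1$. We set
\[ W_a(s):=\sum_p\big(\chi_a(p)-a_p\big)p^{-s}+\sum_p\sum_{\nu\ge2}\frac{\chi_a(p)^\nu}{\nu p^{\nu s}}. \]
Both sums over $p$ converge uniformly in $a$ and in $s\in K$, the first by partial summation and the second by comparison with $\sum_p p^{-2\sigma}$. Since the terms with $p\le N$ depend only on the $a_p$ with $p\le N$, the lemma follows.
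\end{proof}

\subsection{Interpolation at the primes}
We next express $e^{-us}$, up to a small error, as a combination of the functions $p^{-s}$ with small coefficients. This is the only place where the distribution of the primes matters.

\begin{lemma}\label{lem:interp}
Fix $1/2<b<1$ and $N\ge1$. There are piecewise continuous functions $w_p(u)$, $u\ge0$, vanishing unless $p>N$ and $\lfloor u\rfloor=\lfloor\log p\rfloor$, such that
\[ w_p(u)\ll e^{-bu}\qquad\text{and}\qquad \sum_p w_p(u)p^{-s}-e^{-us}\ll e^{-u}. \]
The first bound is uniform in $p$, and the second is uniform for $s$ in compact subsets of $\C_{1/2}$.
\end{lemma}

\begin{proof}
Let $k\le u<k+1$ with $k$ an integer. For small $k$ we may take $w_p(u)=0$ for all $p$, so we assume that $k$ is large and in particular that $e^k>N$. Set
\[ n:=\lfloor(1-b)k/5\rfloor,\qquad M:=\lceil e^k/k^3\rceil. \]
By \eqref{eq:pnt}, each of the intervals
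\[ I_j:=\Big[k+\frac jn,\ k+\frac jn+\frac1{2n}\Big),\qquad 0\le j<n, \]
contains the logarithms of $\gg e^k/k^2$ primes, and hence of at least $M$ primes. We may therefore fix $M$ disjoint tuples of primes $(p_0,\dots,p_{n-1})$ with $u_j:=\log p_j\in I_j$.

For each tuple we have $|u_i-u_j|\ge|i-j|/(2n)$, so the Lagrange polynomials $\ell_j(u):=\prod_{i\ne j}(u-u_i)/(u_j-u_i)$ satisfy
\[ |\ell_j(u)|\le\frac{(2n)^j}{j!}\cdot\frac{(2n)^{n-1-j}}{(n-1-j)!}\le e^{4n}. \]
The remainder formula for Lagrange interpolation, applied to the real functions $u\mapsto\Real(\lambda e^{-us})$ with $|\lambda|=1$, gives
\begin{equation}\label{eq:lagr}
\Big|\sum_{j=0}^{n-1}\ell_j(u)p_j^{-s}-e^{-us}\Big|\le\frac{|s|^n}{n!},\qquad s\in\C_{1/2}.
\end{equation}
For bounded $s$, the right-hand side is $O(e^{-u})$ because $n\asymp k$.

We set $w_{p_j}(u):=\ell_j(u)/M$ for the primes of each tuple, and $w_p(u):=0$ for all other primes. Then $|w_p(u)|\le k^3e^{4n-k}\ll e^{-bu}$, and the second bound follows by averaging \eqref{eq:lagr} over the $M$ tuples.
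\end{proof}

\subsection{Multiplication by $e^g$}
The two lemmas combine as follows.

\begin{lemma}\label{lem:pert}
Let $\|a\|<1$, $1/2<b<1$, $N\ge1$, $\varepsilon>0$, and a compact set $K\subset\C_{1/2}$ be given. Then the following holds for all sufficiently small $\eta>0$. If $g$ is analytic with $|g(s)|\le\eta|s|^{-2}$ in the closed half-plane $\sigma\ge b$, then there is a sequence $a'$ with $\|a'\|<1$ and $a'_p=a_p$ for $p\le N$, such that
\[ F_{a'}=F_a\,e^{g+h}\quad\text{in }\C_1, \]
where $h$ is analytic in $\C_{1/2}$ and $|h|\le\varepsilon$ on $K$.
\end{lemma}

\begin{proof}
We increase $N$ so that the conclusion of Lemma~\ref{lem:round} holds with $\varepsilon/2$, and then take $w_p$ from Lemma~\ref{lem:interp}. The implied constants below are independent of $g$ and $\eta$. For $\sigma>b$, Cauchy's formula and Fubini's theorem give
\[ g(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{g(b+iy)}{s-b-iy}\,dy=\int_0^\infty q(u)e^{-us}\,du, \]
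where
\[ q(u):=\frac1{2\pi}\int_{-\infty}^\infty g(b+iy)e^{(b+iy)u}\,dy\ll\eta e^{bu}. \]
Set $c_p:=\int_0^\infty q(u)w_p(u)\,du$. Since $w_p(u)\ll e^{-bu}$ and $w_p$ vanishes off an interval of length $1$, we have $c_p\ll\eta$ uniformly in $p$. Also, $c_p=0$ for $p\le N$. For $\sigma>1$,
\[ h_0(s):=\sum_p c_pp^{-s}-g(s)=\int_0^\infty q(u)\Big(\sum_p w_p(u)p^{-s}-e^{-us}\Big)du. \]
The integrand is $O(\eta e^{-(1-b)u})$ on every compact subset of $\C_{1/2}$. Hence $h_0$ extends analytically to $\C_{1/2}$, and $h_0\ll\eta$ on $K$. If $\eta$ is small enough, then $a':=a+c$ has $\|a'\|<1$, and $|h_0|\le\varepsilon/2$ on $K$. By Lemma~\ref{lem:round}, the function $h:=h_0+W_{a'}-W_a$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

\subsection{Main lines of the proof}
We will construct sequences $a^{(k)}$ with $\|a^{(k)}\|<1$ such that, with $F_k:=F_{a^{(k)}}$, the following hold for every $k\ge1$:
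\begin{itemize}
\item[(A)] $F_k$ is meromorphic in $\C_{1/2}$, with zeros and poles given by $\Z\cap R_k$;
\item[(B)] $a^{(k+1)}_p=a^{(k)}_p$ for $p\le k$;
\item[(C)] there is a function $v_k$, analytic near $R_k\cup L_k$ and bounded by $2^{1-k}$ on this set, such that $F_{k+1}=F_ke^{v_k}$ on $R_k$ and $F_{k+1}=f_ke^{v_k}$ on $L_k$.
\end{itemize}

Suppose this has been done. By (B), the value $\chi_{a^{(k)}}(p)$ is the same for all $k\ge p$, and we call it $\chi(p)$. Then $F_k\to\zeta_\chi$ in $\C_1$ by dominated convergence. By (C), the functions $F_k\exp\big(\sum_{n\ge k}v_n\big)$ on the rectangles $R_k$ fit together to form one meromorphic function in $\C_{1/2}$. This function is the limit of the $F_k$, so it continues $\zeta_\chi$, and by (A) it has property (i). On $L_k\subset R_{k+1}$ it equals $f_k\exp\big(\sum_{n\ge k}v_n\big)$. Since $\sum_{n\ge k}2^{1-n}=2^{2-k}$, the theorem follows.

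\subsection{Construction of the sequences $a^{(k)}$}
We start from $a^{(1)}:=0$. Then $F_1=e^{W_0}$ satisfies (A), because $R_1$ does not meet $\Omega$.

Suppose now that $a^{(k)}$ has been found and satisfies (A). The set $\Z_k:=\Z\cap(R_{k+1}\setminus R_k)$ is finite, so we may choose $b$ in $(1/2,1)$ such that $\Z_k\cup L_k$ lies in $\sigma<b$. We let $\eta\le2^{-k-2}$ be admissible in Lemma~\ref{lem:pert} for this $b$ and
\[ a=a^{(k)},\qquad N=k,\qquad \varepsilon=2^{-k},\qquad K=R_{k+1}. \]

Consider the following compact subsets of the Riemann sphere:
\[ E_0:=R_k\cup\{s:\sigma\ge b\}\cup\{\infty\},\qquad E:=E_0\cup L_k. \]
The complement of $E_0$ is a half-plane with at most one rectangular notch, and $L_k$ consists of finitely many disjoint rectangles inside it. Hence the complement of $E$ is connected. It contains $0$ and $\Z_k$, so each $\rho$ in $\Z_k$ can be joined to $0$ by a simple polygonal arc that avoids $E$. Off this arc, $\log(1-\rho/s)$ has an analytic branch vanishing at $\infty$. Thus
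\[ G(s):=\sum_{\rho\in\Z_k}m_\Z(\rho)\Big(\log\Big(1-\frac\rho s\Big)+\frac\rho s\Big) \]
is analytic near $E$ and is $O(|s|^{-2})$ at $\infty$.

Let $\varphi$ be $0$ near $E_0$ and a branch of $\log(f_k/F_k)$ near each rectangle of $L_k$; such branches exist by (A). Then $s^2(\varphi(s)-G(s))$ is analytic near $E$, including at $\infty$. Runge's theorem in the variable $1/s$ gives a polynomial $P$ such that $P(1/s)$ is within $\eta$ of this function on $E$. In other words, $g(s):=G(s)+s^{-2}P(1/s)$ satisfies
\begin{equation}\label{eq:runge}
|g(s)-\varphi(s)|\le\eta|s|^{-2}\le2^{-k},\qquad s\in E.
\end{equation}
In particular, $|g(s)|\le\eta|s|^{-2}$ for $\sigma\ge b$. Lemma~\ref{lem:pert} therefore yields a sequence $a^{(k+1)}$ satisfying (B) and
\[ F_{k+1}=F_k\,e^{g}e^{h}, \]
with $h$ analytic in $\C_{1/2}$ and $|h|\le2^{-k}$ on $R_{k+1}$. Throughout $E$ we have
\[ e^{g(s)}=\exp\big(s^{-2}P(1/s)\big)\prod_{\rho\in\Z_k}\Big(\Big(1-\frac\rho s\Big)e^{\rho/s}\Big)^{m_\Z(\rho)}, \]
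and the right-hand side is meromorphic in $\C_{1/2}$ with zeros and poles given by $\Z_k$. Hence (A) holds for $k+1$. Finally, \eqref{eq:runge} shows that (C) holds with $v_k:=g-\varphi+h$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Universality}\label{sec:univ}
Let $(Q_j,P_j)$, $j\ge1$, run through all pairs consisting of a rectangle in $\Omega$ with corners in $\mathbb{Q}+i\mathbb{Q}$ and a polynomial with coefficients in $\mathbb{Q}+i\mathbb{Q}$. Fix a number $d_j$ larger than the height of $Q_j$, and set
\[ \TT_{j,k}:=\big\{\tau\in\{d_j,2d_j,3d_j,\dots\}:\ Q_j+i\tau\subset R_{k+1}\setminus(R_k\cup\Z)\big\}. \]
For fixed $j$ and large $k$, exactly $2^k/d_j+O(1)$ of the disjoint rectangles $Q_j+ind_j$, $n\ge1$, lie in $R_{k+1}\setminus R_k$. By \eqref{eq:BL}, only $o(2^k)$ of these meet $\Z$. Hence the sets $A_j:=\{k\ge1: k\equiv2^{j-1}\bmod 2^j\}$ have the following property:
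\begin{itemize}
\item[($*$)] the sets $A_j$ are pairwise disjoint, each is infinite with bounded gaps, and $\#\TT_{j,k}\gg_j2^k$ for all large $k$ in $A_j$.
\end{itemize}

For $k$ in $A_j$, we let $L_k$ be the union of the rectangles $Q_j+i\tau$ with $\tau$ in $\TT_{j,k}$, and on these we set $f_k(s+i\tau):=e^{P_j(s)}$. Theorem~\ref{thm:approx} gives a Helson zeta function with property (i) such that, for every $j$,
\begin{equation}\label{eq:conv}
\max_{s\in Q_j}\big|\zeta_\chi(s+i\tau)-e^{P_j(s)}\big|\to0\quad\text{as }\tau\to\infty\text{ in }\TT_j:=\bigcup_{k\in A_j}\TT_{j,k}.
\end{equation}
For every large $T$, there is a $k$ in $A_j$ with $T\ll_j2^k\le T/4$. By ($*$), the set $\TT_j$ therefore has $\gg_jT$ elements in $(0,T]$.

Now let $f$ in $H^*(\Omega)$, a compact set $K\subset\Omega$, and $\varepsilon>0$ be given. We approximate $\log f$ by a polynomial on a rectangle with $K$ in its interior. By uniform continuity, this gives $j$ and $0<\delta<d_j/2$ such that
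\[ s+iy\in Q_j\quad\text{and}\quad \big|e^{P_j(s+iy)}-f(s)\big|<\varepsilon/2\qquad\text{for }s\in K,\ |y|\le\delta. \]
By \eqref{eq:conv}, we get $\max_{s\in K}|\zeta_\chi(s+i(\tau+y))-f(s)|<\varepsilon$ for all large $\tau$ in $\TT_j$ and all $|y|\le\delta$. These numbers $\tau+y$ form a set of positive lower density, which proves (ii).

\subsection{Failure of strong recurrence}
Here we use Rouch\'e's theorem, as in \cite{Ba,S}. Pick $\rho$ in $\Z$ and a closed disc $\Delta\subset\Omega$, centred at $\rho$, that contains no other point of $\Z$. On $K:=\partial\Delta$, the function $\zeta_\chi$ is bounded and bounded away from $0$. If $\varepsilon$ is small enough, then every $\tau$ in the set \eqref{eq:rec}, with $F=\zeta_\chi$, therefore satisfies
\[ |\zeta_\chi(s+i\tau)-\zeta_\chi(s)|<|\zeta_\chi(s)|,\qquad s\in K. \]
For such $\tau$, the number of zeros minus the number of poles of $\zeta_\chi$ in $\Delta+i\tau$ equals $m_\Z(\rho)\ne0$, so $\Delta+i\tau$ meets $\Z$. By \eqref{eq:BL}, the set of $\tau$ in $(0,T]$ with this property has measure $o(T)$. This proves (iii) and completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~A. \qed

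\subsection{A remark on the density condition}
The method also identifies the exact condition for (i) and (ii). \emph{A signed multiset $\Z\subset\Omega$, locally finite in $\C_{1/2}$, admits a Helson zeta function with these two properties if and only if the set $\{\tau>0:(K+i\tau)\cap\Z=\emptyset\}$ has positive lower density for every compact $K\subset\Omega$.}

Necessity follows by approximating $f=1$. For sufficiency, we only need to find sets $A_j$ with property ($*$), since Subsection~\ref{sec:univ} then applies with $L_k=\emptyset$ for the unused $k$. Taking $K=Q_j+i[0,d_j]$, we see that $Q_j+ind_j$ avoids $\Z$ for a set of integers $n\ge1$ of positive lower density. Hence $\sum_{k\le l<k+r}\#\TT_{j,l}\gg_j2^k$ for a suitable $r=r(j)$ and all large $k$. So for some $c_j>0$, the set $S_j:=\{k:\#\TT_{j,k}\ge c_j2^k\}$ is infinite with bounded gaps.

We cut $S_j$ into blocks of $2^j$ consecutive elements and let each block give weight $2^{-j}$ to each of its members. Every block gives out total weight $1$, and every integer receives at most $\sum_j2^{-j}=1$. Thus any $n$ blocks, from any of the sets $S_j$, cover at least $n$ integers. By Hall's marriage theorem for infinite families of finite sets \cite{Ha}, the blocks have distinct representatives. We take $A_j$ to consist of the representatives of the blocks of $S_j$.

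\end{document}
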